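\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\mat}[1]{\left[\begin{matrix}#1\end{matrix}\right]}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\square$\medskip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\gm}{gm}
\DeclareMathOperator{\tr}{tr}

\title{Periodicity of lively quantum walks on cycles with arbitrary liveliness and arbitrary unitary coin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
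\maketitle

\noindent{\bf Abstract:} We study when the three state lively quantum walk on a cycle of length $n$ is periodic, with no restriction on the liveliness $a$. First we consider unitary coins whose entries are nonzero cyclotomic numbers, and prove that the lengths which carry a periodic walk are exactly $2,\dots,8,10,12,14$. Next we characterize all unitary coins which give a periodic walk when $n\ge 683$. Along the way we show that a two state walk whose coin has no zero entry can be periodic only for $n\in\{2,3,4,5,6,8,10\}$. Finally we find the period, for every pair $(n,a)$, of every real orthogonal coin that is a linear sum of permutation matrices. The list contains walks of period $84$ on the cycles of length $7$ and $14$, whose coins come from Klein's group of order $168$.

\section{Introduction}

A coined quantum walk on the cycle $C_n$ evolves by a unitary operator $U=S(C\otimes I)$, where the coin $C$ mixes the internal states and the shift $S$ moves the walker according to its internal state. The walk is periodic if $U^T=I$ for some $T\geq1$, and the least such $T$ is its period.

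For two state walks, Tregenna et al.\ \cite{TFMK} and Dukes \cite{Dukes} found periodic examples with $n=2,3,4,5,6,8,10$. The review \cite{Kendon} records as unknown whether all periodic walks on cycles have been identified. Other lengths have been excluded for the Hadamard coin \cite{KST}, and recently for a one-parameter family of coins arising from quantum graphs \cite{SS}.

The lively walk of Sadowski, Miszczak and Ostaszewski \cite{SMO} has a third internal state, in which the walker jumps over a distance $a$. The case $a=0$ is the lazy walk. Kajiwara et al.\ \cite{KKKS} used the integrality of traces to show that the lazy Grover and Fourier walks are periodic only for $n=3$, and Grover walks with more states are treated in \cite{AKST}. Sarma Sarkar, Mandal and Adhikari \cite{SMA} described the group $\mathcal{PO}_R$ of real orthogonal $3\times3$ matrices that are linear sums of permutation matrices, and studied its elements as coins. They concluded that, apart from permutation matrices and their negatives, these coins are periodic only for $n=3$. Their computation covers the Fourier modes $l$ with $n\mid la$, which exhaust the spectrum only when $a=0$.

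In this work we take all the modes into account, and we also leave the group $\mathcal{PO}_R$. There are three main results.
\begin{itemize}
\item For unitary coins with nonzero cyclotomic entries, the possible lengths are exactly $2,\dots,8,10,12,14$ (Theorem \ref{thm:cyc}).
\item For $n\geq683$ and every $a$, the unitary coins with a periodic walk form four families, and each such coin has a zero entry (Theorem \ref{thm:all}). No arithmetic condition is put on the coin. One ingredient, Corollary \ref{cor:two}, shows that the above list of lengths for two state walks is complete.
\item For $C\in\mathcal{PO}_R$ we give the period for all $n$ and $a$ (Section \ref{sec:grover}). The conclusion of \cite{SMA} is correct for $a=0$, $n\geq3$, but there are further periodic coins for $n=2,4,5,6,7,8,10,14$.
\end{itemize}

Our starting point is the trace condition of \cite{KKKS}. Averaging over Galois conjugates, and using a linear recurrence between the traces of $D^lC$ for a diagonal matrix $D$, are classical devices of Burnside and Blichfeldt for finite linear groups \cite{Bl}. Here the matrices need not generate a finite group. We also rely on theorems of Conway and Jones \cite{CJ} and of Beukers and Smyth \cite{BS}.

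\section{Preliminaries}

We write $\zeta_m=e^{2\pi\ii/m}$ and $\omega=\zeta_3$. The group of $m$th roots of unity is $\mu_m$, and the ring of algebraic integers is $\A$. An angle is \emph{rational} if it lies in $\pi\Q$. A number is \emph{cyclotomic} if it lies in some field $\Q(\zeta_m)$. Automorphisms of such a field commute with complex conjugation, so every Galois conjugate of a unitary matrix with cyclotomic entries is unitary. By Kronecker's theorem, an algebraic integer whose conjugates all have modulus $1$ is a root of unity.

For a cyclotomic number $\alpha$, let $\gm(\alpha)$ be the geometric mean of the moduli of its conjugates. This function is multiplicative, and $\gm(\alpha)\ge1$ for nonzero $\alpha\in\A$. If $\zeta$ is a root of unity of order $m\geq2$, then
$$\gm(1-\zeta)=\nu(m):=\begin{cases}p^{1/\phi(m)}&\text{if $m$ is a power of the prime $p$,}\\ 1&\text{otherwise,}\end{cases}$$
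where $\phi$ is Euler's function. Thus $\nu(2)=2$, $\nu(3)=\sqrt3$, $\nu(4)=\sqrt2$, $\nu(5)=5^{1/4}<3/2$, and $\nu(m)<\sqrt2$ for $m\ge6$.

A $3\times3$ unitary matrix with trace $t$ and determinant $d$ has characteristic polynomial
\begin{equation}\label{eq:char}
\lambda^3-t\lambda^2+d\bar t\lambda-d.
\end{equation}
When $|t|=1$ this equals $(\lambda-t)(\lambda^2+d\bar t)$.

\begin{theorem}[{\cite[Theorems 6 and 7]{CJ}}]\label{thm:CJ}
\begin{itemize}
\item[(a)] Suppose that six roots of unity have sum zero and no two of them have sum zero. Then either they split into two triples with sum zero, or they are a rotation of $\zeta_5,\zeta_5^2,\zeta_5^3,\zeta_5^4,-\omega,-\omega^2$.
\item[(b)] Call a set of rational angles in $(0,\pi/2)$ \emph{minimal} if a nontrivial rational combination of their sines is rational and no proper subset has this property. For a minimal set of at most four angles, the relation is proportional to one of
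$$\sin\tfrac\pi6=\tfrac12,\qquad \sin\tfrac{3\pi}{10}-\sin\tfrac\pi{10}=\tfrac12,$$
$$\sin(\tfrac\pi6-\varphi)+\sin(\tfrac\pi6+\varphi)-\sin(\tfrac\pi2-\varphi)=0\quad(0<\varphi<\tfrac\pi6),$$
or to one of seven further identities. Each of these seven has three or four sines, has right side $\frac12$, and involves an angle larger than $\pi/4$.
\end{itemize}
\end{theorem}

Part (b) is stated in \cite{CJ} for the cosines of the complementary angles.

\begin{theorem}[\cite{BS}]\label{thm:BS}
Let $f\in\C[x^{\pm1},y^{\pm1}]$ have a Newton polygon of area $V$. Then either $f$ has at most $22V$ zeros whose coordinates are both roots of unity, or $f$ has a factor $x^uy^v-\zeta$ with $(u,v)\neq(0,0)$ and $\zeta$ a root of unity.
\end{theorem}

We need two consequences of Theorem \ref{thm:CJ}.

\begin{lemma}\label{lem:sines}
\begin{itemize}
\item[(a)] The sines of at most four distinct rational angles in $(0,\pi/4)$ are linearly independent over $\Q$.
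\item[(b)] Let $\sin A+\sin B=\sin\Gamma$ for rational angles in $(0,\pi/2)$. Then either $\{A,B\}=\{\frac\pi6\pm\varphi\}$ and $\Gamma=\frac\pi2-\varphi$ with $0<\varphi<\frac\pi6$, or $\{A,B\}=\{\frac\pi{10},\frac\pi6\}$ and $\Gamma=\frac{3\pi}{10}$.
\end{itemize}
\end{lemma}
\pf (a) The angles other than $\pi/6$ in a linear relation contain a minimal set. Every minimal set of at most four angles, except $\{\pi/6\}$, has an angle larger than $\pi/4$.

(b) If $\{A,B,\Gamma\}$ is a minimal set with three elements, we get the first alternative, because the right side of the relation is zero. Otherwise the set contains $\pi/6$ or the pair $\{\pi/10,3\pi/10\}$. If it contains $\pi/6$, a nontrivial combination of the other sines is rational, so it contains the pair as well. Hence all three sines lie in $\Q(\sqrt5)$. An angle outside $\{\pi/10,\pi/6,3\pi/10\}$ would then form a new minimal pair with $\pi/10$. So the sines are among $\frac{\sqrt5-1}4,\frac12,\frac{\sqrt5+1}4$, which gives the second alternative. \epf

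\begin{lemma}\label{lem:trace}
Let two $3\times3$ unitary matrices of finite order have determinants $d,d'$ and the same trace $b$, where $0<|b|<1$. Then $d'/d\ne\zeta_p$ for every prime $p$.
\end{lemma}
\pf Suppose that $d'/d=\zeta_p$, and let $\lambda_j$, $\lambda_j'$ be the eigenvalues. By (\ref{eq:char}), a common eigenvalue $\lambda$ would satisfy $\bar b\lambda=1$, which is impossible. Since $|b|\neq1$, neither matrix has two opposite eigenvalues. So Theorem \ref{thm:CJ}(a) applies to the six numbers $\lambda_j,-\lambda_j'$.

In the first case, as $b\ne0$, we may assume that $\lambda_1+\lambda_2=\lambda_3'$ and $\lambda_1'+\lambda_2'=\lambda_3$. Taking complex conjugates gives $\lambda_1\lambda_2=\lambda_3'^2$ and $\lambda_1'\lambda_2'=\lambda_3^2$. Hence $\zeta_p=\lambda_3/\lambda_3'$ and $|b|=|\lambda_3+\lambda_3'|=2\cos(\pi/p)$, which is not in $(0,1)$.

In the second case, the numbers $\zeta_5,\dots,\zeta_5^4,-\omega,-\omega^2$ have product $1$. So $d'/d=-P^2$, where $P$ is the product of three of them. No three of them have product $\pm1$, so $P^2$ has order $3$, $5$ or $15$. Then $-P^2$ does not have prime order. \epf

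\section{Unitary coins which define periodic walks}

Let $n\ge2$ and $0\le a\le n/2$. The lively walk on $\C^3\otimes\C^n$ is $U_{(n,a)}=S^{(n,a)}(C\otimes I)$, where $S^{(n,a)}$ moves the three coin states by $-1$, $+1$ and $+a$ modulo $n$. The Fourier transform \cite{SMO,SMA} turns $U_{(n,a)}$ into the direct sum of the blocks
$$U(z)=D(z)C,\qquad D(z)=\diag(z^{s_1},z^{s_2},z^{s_3}),\qquad (s_1,s_2,s_3)=(1,-1,-a),\qquad z\in\mu_n.$$
The period is the least common multiple of the orders of these blocks.

Throughout, $\{i,j,k\}=\{1,2,3\}$. For a unitary coin $C=[c_{ij}]$ we put
$$c_k=c_{kk},\qquad \delta=\det C,\qquad t(z)=\tr U(z)=c_1z^{s_1}+c_2z^{s_2}+c_3z^{s_3}.$$
Comparing $C^{-1}$ with $C^*$ gives
\begin{equation}\label{eq:cof}
c_ic_j-c_{ij}c_{ji}=\delta\bar c_k.
\end{equation}
Let $n_k=n/\gcd(n,s_i-s_j)$. Modulo scalars, the matrices $D(z)$ form a cyclic group of order
$$N=\begin{cases}n/2&\text{if $n$ is even and $a$ is odd,}\\ n&\text{otherwise,}\end{cases}$$
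and $N$ is the least common multiple of any two of $n_1,n_2,n_3$.

\subsection{Two state coins}

\begin{proposition}\label{prop:arcsin}
Let $0<r<1$, let $M$ be a positive integer, and put $h=\pi/M$. Suppose that, for some real $\gamma$, the angle $\beta_l=\arcsin(r\sin(\gamma+lh))$ is rational for every $l\in\Z$. Then $M\le5$. If $\gamma=0$, then $r=1/\sqrt2$ when $M=4$, and $r^2=(5\pm\sqrt5)/10$ when $M=5$.
\end{proposition}
\pf After shifting $l$ and changing signs we may assume that $0\le\gamma\le h/2$. For every $l$,
\begin{equation}\label{eq:rec}
\sin\beta_{l+1}+\sin\beta_{l-1}=2\cos h\sin\beta_l=\sin(\beta_l+h)+\sin(\beta_l-h).
\end{equation}

Let $\gamma>0$ and $M\ge6$. The case $l=0$ reads
$$\sin\beta_1+\sin(h-\beta_0)=\sin(-\beta_{-1})+\sin(h+\beta_0).$$
All four angles lie in $(0,3h/2)\subset(0,\pi/4)$. As $\beta_0>0$, Lemma \ref{lem:sines}(a) forces $\beta_1=h+\beta_0$. But the derivative of $\arcsin(r\sin x)$ is at most $r$, so $\beta_1-\beta_0<h$. This is a contradiction.

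Let $\gamma=0$ and $M\ge4$. The case $l=1$ of (\ref{eq:rec}) is the equation of Lemma \ref{lem:sines}(b) with $A=\beta_2$, $B=h-\beta_1$ and $\Gamma=h+\beta_1$. Note that $B+\Gamma=2\pi/M\le\pi/2$. In the first alternative this forces $B=\pi/6-\varphi$. Then $\beta_1=\pi/6$ and $h=\pi/3-\varphi>\pi/6$, so $M\le5$ and $r=1/(2\sin h)$. In the second alternative it forces $B=\pi/10$. Then $M=5$, $\beta_1=\pi/10$ and $r=1/(2\sin\frac{2\pi}5)$. These are the stated values of $r$. \epf

\begin{corollary}\label{cor:two}
Let $B$ be a $2\times2$ unitary matrix with no zero entry. If $\diag(\xi,1)B$ has finite order for every $\xi\in\mu_M$, then $M\le5$. In particular, the two state walk on $C_n$ with coin $B$ can be periodic only if $n\in\{2,3,4,5,6,8,10\}$.
\end{corollary}
\pf Multiply $B$ by a root of unity so that $\det B=1$. Then $\diag(e^{\ii lh},e^{-\ii lh})B$ has finite order, determinant $1$ and trace $2r\sin(\gamma+lh)$, where $r=|b_{11}|$ and $\gamma=\arg b_{11}+\pi/2$. So Proposition \ref{prop:arcsin} applies. The blocks of the two state walk are $\diag(z,z^{-1})B$, for which $M=n/\gcd(n,2)$. \epf

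For later use put $\rho_1=1/2$, $\rho_M=1/(2\sin\frac\pi M)$ for $2\le M\le5$, and $\tau_M=\sqrt{1-\rho_M^2}$. These numbers are nonzero and cyclotomic; in particular $\tau_5=1/(2\sin\frac{2\pi}5)$. Moreover $\rho_M(\xi-1)\in\A$ for all $\xi\in\mu_M$.

\subsection{Coins with cyclotomic entries}

\begin{lemma}\label{lem:int}
If the walk is periodic, then $\delta\in\A$ and $t(z)\in\A$ for all $z\in\mu_n$. The converse holds if $C$ has cyclotomic entries.
\end{lemma}
\pf Traces and determinants of matrices of finite order lie in $\A$. Conversely, the eigenvalues of $U(z)$ lie in $\A$ by (\ref{eq:char}). Their conjugates are eigenvalues of the conjugates of $U(z)$, which are unitary. So they are roots of unity by Kronecker's theorem. \epf

Put $u_k=\zeta_n^{s_k}$ and $\Delta_k=u_i-u_j$, where $i<j$. For a periodic walk, Lemma \ref{lem:int} gives
\begin{equation}\label{eq:den}
\pm\Delta_i\Delta_jc_k=t(\zeta_n^2)-(u_i+u_j)t(\zeta_n)+u_iu_jt(1)\in\A.
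\end{equation}

\begin{theorem}\label{thm:cyc}
Let $C$ be a unitary coin whose entries are nonzero cyclotomic numbers. If $U_{(n,a)}$ is periodic, then $N\le7$, and hence
$$n\in\{2,3,4,5,6,7,8,10,12,14\}.$$
Each of these lengths occurs for some $a$ and some such coin.
\end{theorem}
\pf First suppose that $n_k=1$ for some $k$, and that $N>1$. Then $u_i=u_j$ and $(u_k-u_i)c_k=t(\zeta_n)-u_it(1)\in\A$. All conjugates of $y=|c_k|^2(1-|c_k|^2)$ lie in $(0,1/4]$, and $|u_k-u_i|^4y\in\A$. Therefore $\nu(N)^4\ge4$, and $N\le5$.

Now suppose that $n_1,n_2,n_3>1$. Put $\nu_k=\nu(n_k)=\gm(\Delta_k)$ and $m_k=c_{ij}c_{ji}\neq0$. The number $\bar\Delta_k$ is $\Delta_k$ times a root of unity. So (\ref{eq:cof}) and (\ref{eq:den}) give $\Delta_i\Delta_j\Delta_k^2m_k\in\A$, and
$$\gm(c_k)\ge\frac1{\nu_i\nu_j},\qquad \gm(m_k)\ge\frac1{\nu_i\nu_j\nu_k^2}.$$
The Cauchy--Schwarz inequality for the $k$th row and the $k$th column of $C$ gives
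$$|c_k|^2+|m_i|+|m_j|\le1.$$
The same holds for every conjugate of $C$. We average over the conjugates and bound each arithmetic mean below by the geometric mean. After multiplying by $\nu_i^2\nu_j^2$ we obtain
\begin{equation}\label{eq:key}
1+\frac{\nu_i+\nu_j}{\nu_k}\le\nu_i^2\nu_j^2\qquad\text{for every ordering }i,j,k.
\end{equation}

Let $N=p^e$ be a prime power. We can order the indices so that $n_i=n_j=N$, and then $\nu_k\le\nu(p)$. If $e=1$, then (\ref{eq:key}) says that $3^{p-1}\le p^4$, so $p\le7$. Let $e\ge2$ and $N\ne4$. The left side of (\ref{eq:key}) exceeds $1+2/\nu(p)\geq2$. For $p\ne3$ the right side is at most $2$. For $p=3$ it is at most $3^{2/3}<1+2/\sqrt3$. So this case does not occur.

Let $N$ not be a prime power. Any two of $n_1,n_2,n_3$ have least common multiple $N$, so they are not all prime powers. Order the indices so that $1=\nu_i\le\nu_j\le\nu_k\le2$. Then (\ref{eq:key}) gives $\nu_j^2\geq1+(1+\nu_j)/2$, that is, $\nu_j\ge3/2$. Hence $n_j,n_k\in\{2,3\}$ and $N=6$.

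It remains to give examples. For $n\in\{2,3,4,5,6,8,10\}$ take $a=1$, $\rho=\rho_N$, $\tau=\tau_N$ and
$$C=\frac12\mat{2\rho&\sqrt2\tau&\sqrt2\tau\\ \sqrt2\tau&1-\rho&-1-\rho\\ \sqrt2\tau&-1-\rho&1-\rho}.$$
This matrix is orthogonal, and $zt(z)=1+\rho(z^2-1)\in\A$. For $(n,a)=(12,5)$ take $C=I+(\omega-1)vv^T$ with $v=(1/\sqrt2,1/\sqrt3,1/\sqrt6)^T$. Then $\delta=\omega$, $2c_1=1+\omega$ and $(1-\omega)c_2=1$, so
$$z^5t(z)=2+\omega+c_1(z^6-1)+c_2(z^4-1)\in\A.$$
These walks are periodic by Lemma \ref{lem:int}. Examples with $n=7,14$ are verified directly in the proof of Theorem \ref{thm:Z}. \epf

\subsection{Arbitrary unitary coins}

The conjugates of a general unitary coin need not be unitary, so a different method is required. A matrix is \emph{monomial} if each row and each column has exactly one nonzero entry. A $3\times3$ unitary matrix with zero diagonal is monomial, because orthogonality of its rows gives $c_{ik}\bar c_{jk}=0$.

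\begin{theorem}\label{thm:all}
Let $N\ge342$, which holds whenever $n\ge683$, and let $C$ be any $3\times3$ unitary matrix. Then $U_{(n,a)}$ is periodic if and only if $C$ has finite order and one of the following holds for some ordering $i,j,k$.
\begin{itemize}
\item[(a)] $C$ is monomial.
\item[(b)] $|c_k|=1$, $n_k\le5$, and the block $B$ of $C$ on the indices $i,j$ is such that $\diag(\xi,1)B$ has finite order for all $\xi\in\mu_{n_k}$.
\item[(c)] $c_i=c_j=0$ and $s_i+s_j\equiv2s_k\pmod n$.
\item[(d)] $c_k=0$, $n_k\le2$, and $c_i+\eta c_j$ is zero or a root of unity for each $\eta\in\mu_{n_k}$.
\end{itemize}
\end{theorem}
\pf Let $C$ have finite order. In case (a), $U(z)^6$ is diagonal and its diagonal entries are roots of unity. In case (b), $U(z)$ is a direct sum of two matrices of finite order. In case (c), $z^{-s_k}U(z)$ has the same trace and determinant as $C$, and so the same eigenvalues. In case (d), $t(z)$ is zero or a root of unity, and so all roots of (\ref{eq:char}) are roots of unity. Thus the walk is periodic in each case.

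Conversely, let the walk be periodic. Then $C=U(1)$ has finite order. If $|c_k|=1$ for some $k$, then $C$ is block diagonal and Corollary \ref{cor:two} gives (a) or (b). So assume that $|c_k|<1$ for all $k$.

\emph{Step 1: replacing the steps by short ones.} Write $u_1/u_3=\zeta_N^{e_1}$ and $u_2/u_3=\zeta_N^{e_2}$. The lattice $\Z(e_1,e_2)+N\Z^2$ has index $N$ in $\Z^2$. The hexagon $\max(|x|,|y|,|x-y|)\le\sqrt{4N/3}$ has area $4N$. By Minkowski's theorem it contains a nonzero lattice point $(r_1,r_2)$. Put $r_3=0$. Then for every $w\in\mu_N$,
\begin{equation}\label{eq:sub}
\diag(w^{r_1},w^{r_2},w^{r_3})\ \text{ is a root of unity times some } D(z),\ z\in\mu_n.
\end{equation}
Property (\ref{eq:sub}) survives adding a constant to all the $r_j$. After doing so and relabelling the coin states, we have $r_1\le r_2=0\le r_3$. Since $N\geq342$, the number $R=r_3-r_1$ satisfies
$$0<R\le\sqrt{4N/3}<N/16.$$

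\emph{Step 2: the characteristic polynomial splits into binomials.} By (\ref{eq:cof}), the characteristic polynomial of $\diag(w^{r_1},1,w^{r_3})C$ is
$$F(\lambda,w)=\lambda^3-(c_1w^{r_1}+c_2+c_3w^{r_3})\lambda^2+\delta(\bar c_3w^{r_1}+\bar c_2w^{r_1+r_3}+\bar c_1w^{r_3})\lambda-\delta w^{r_1+r_3}.$$
Let $f$ be an irreducible factor of $F$ in $\C[w^{\pm1}][\lambda]$, monic of degree $e$ in $\lambda$. Its constant term divides that of $F$, so it is a monomial in $w$. We claim that $f=\lambda^e-\kappa w^m$ for some $\kappa$ and $m$. This is clear for $e=1$, so suppose that it fails with $e\in\{2,3\}$.

The exponents of $w$ in $F$ lie in $[r_1,r_3]$. Hence those in $f$ lie in an interval of length $R$. The leading and constant coefficients of $f$ are monomials, so its Newton polygon has area at most $(e-1)R$. By Theorem \ref{thm:BS}, $f$ has at most $22(e-1)R$ zeros whose coordinates are roots of unity.

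The discriminant of $f$ in $\lambda$ is nonzero, and it is a form of degree $2e-2$ in the coefficients of $f$. So it has at most $(2e-2)R$ zeros $w\neq0$, counted with multiplicity. If $f(\cdot,w)$ has only $e-g$ distinct roots, the Sylvester matrix of $f$ and $\partial f/\partial\lambda$ has corank $g$ at $w$, and so the discriminant vanishes there to order at least $g$. By (\ref{eq:sub}), all roots of $f(\cdot,w)$ are roots of unity when $w\in\mu_N$. Therefore
$$eN-(2e-2)R\le22(e-1)R.$$
This gives $N\le24R(e-1)/e\le16R$, contrary to Step 1. The claim follows, and setting $w=1$ shows that $|\kappa|=1$.

\emph{Step 3: vanishing of diagonal entries.} By Step 2, the trace $c_1w^{r_1}+c_2+c_3w^{r_3}$ is the sum of the terms $\kappa w^m$ over the linear factors of $F$. Let $r_3>0$. If two linear factors had $m=r_3$, the third would have $m=r_1-r_3<r_1$, and this exponent does not occur in the trace. So at most one has $m=r_3$. As $|c_3|<1$, we get $c_3=0$. In the same way, $r_1<0$ implies $c_1=0$.

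\emph{Step 4: the two cases.} Let $r_1<0<r_3$. The matrix $z^{-s_2}U(z)$ has trace $c_2$ and determinant $\delta z^{s_1+s_3-2s_2}$. If $c_2=0$, then (a) holds. Otherwise Lemma \ref{lem:trace} shows that the group $\{z^{s_1+s_3-2s_2}:z\in\mu_n\}$ is trivial, which is (c).

By symmetry, the remaining case is $r_1=0<r_3$. Here $c_3=0$, so (\ref{eq:cof}) gives
$$|c_1|+|c_2|=|c_{23}c_{32}|+|c_{13}c_{31}|\le1.$$
Fix $z\in\mu_n$ and put $\eta=z^{s_2-s_1}$. For $w\in\mu_N$, the matrices $z^{-s_1}\diag(1,1,w^R)U(z)$ have finite order by (\ref{eq:sub}), and they have the common trace $b=c_1+\eta c_2$. Their determinants run over a coset of a nontrivial finite group, because $0<R<N$. By Lemma \ref{lem:trace}, $b=0$ or $|b|=1$. In the latter case $b$ is an eigenvalue, hence a root of unity.

If $c_1c_2=0$, then $|b|=|c_1|+|c_2|<1$. So $b=0$, the diagonal of $C$ vanishes, and (a) holds. If $c_1c_2\neq0$, each of the conditions $b=0$ and $|b|=1$ holds for at most one $\eta$. Since $\eta$ runs over $\mu_{n_3}$, we get $n_3\le2$, which is (d). \epf

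\begin{corollary}\label{cor:pairs}
Let $n\ge683$. Some non-monomial unitary coin makes $U_{(n,a)}$ periodic if and only if $a\in\{0,3,n/2\}$, or one of $a\pm1$ has order at most $5$ in $\Z/n\Z$. Every such coin has a zero entry.
\end{corollary}
\pf The congruence in (c) holds for some ordering exactly when $a\in\{0,3,n/2\}$. The numbers $n_1,n_2$ are the orders of $a-1,a+1$, and $n_3>5$. This gives necessity, and the last assertion is clear from (a)--(d). For sufficiency use, with the indices in the order $i,j,k$, one of the coins
$$\mat{0&1&0\\-c&0&\sqrt{1-c^2}\\ \sqrt{1-c^2}&0&c},\qquad \mat{\rho_M&\tau_M&0\\ \tau_M&-\rho_M&0\\0&0&1},$$
where $c=1+2\cos\frac{3\pi}5$ and $M=n_k$. The first is a rotation of order $10$ and satisfies (c). The second is periodic by Lemma \ref{lem:int}. \epf

The second coin also shows that zero entries must be excluded in Theorem \ref{thm:cyc}.

\section{Periodicity with generalized Grover coins}\label{sec:grover}

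For real $\theta$ put $x_j=\frac13\left(1+2\cos(\theta-\frac{2\pi j}3)\right)$, $j=0,1,2$. Then $x_j\geq-1/3$ and $\sum x_j=\sum x_j^2=1$. By \cite[Section 3]{SMA}, $\mathcal{PO}_R$ consists of the matrices $\pm X_\theta$ and $\pm Z_\theta$, where
$$X_\theta=\mat{x_0&x_1&x_2\\x_2&x_0&x_1\\x_1&x_2&x_0}\in\mathcal X_R,\qquad Z_\theta=\mat{x_0&x_1&x_2\\x_1&x_2&x_0\\x_2&x_0&x_1}\in\mathcal Z_R.$$
The eigenvalues of $X_\theta$ are $1,e^{\pm\ii\theta}$, and those of $Z_\theta$ are $1,1,-1$. If $3\theta\in2\pi\Z$, both are permutation matrices. Otherwise they have no zero entry. In that case, if the $x_j$ are cyclotomic, their conjugates lie in $(-1,1)\setminus\{0\}$, and so no $x_j$ lies in $\A$.

The walks with coins $X_\theta$ and $Z_\theta$ have the eigenvalue $1$. So if such a walk has period $T$, the walk with the opposite coin has period $\lcm(2,T)$, and either both are periodic or neither is. It is therefore enough to treat $\mathcal X_R$ and $\mathcal Z_R$. We also note that if $n/2$ and $a$ are odd integers, the blocks of $U_{(n,a)}$ are $\pm U(z)$ with $z\in\mu_{n/2}$.

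\subsection{Permutation matrices}

\begin{proposition}
If $C$ is a permutation matrix, the period of $U_{(n,a)}$ is the least common multiple of the numbers $|O|\,n/\gcd(n,\sum_{j\in O}s_j)$, where $O$ runs over the cycles of the permutation.
\end{proposition}
\pf The operator $U_{(n,a)}$ permutes the standard basis. A coin state in $O$ first returns after $|O|$ steps, and by then the position has moved by $-\sum_{j\in O}s_j$. \epf

\subsection{$C\in\mathcal X_R$}

\begin{theorem}\label{thm:X}
Let $C=X_\theta$ not be a permutation matrix. Then $U_{(n,a)}$ is periodic if and only if $\theta$ is rational and $(n,a)\in\{(2,1),(3,0),(6,3)\}$. The period is $\lcm(n,q)$, where $q$ is the order of $e^{\ii\theta}$.
\end{theorem}
\pf Let the walk be periodic. Then $C$ has finite order, so $\theta$ is rational, $C$ has cyclotomic entries, and $3x_0\in\A$. Let $p$ be a prime dividing $N$, and choose $z$ so that $D(z)$ has order $p$ modulo scalars. Some $z^{s_k}$ differs from the other two diagonal entries of $D(z)$, so
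$$px_0=\sum_{l=0}^{p-1}z^{-ls_k}t(z^l)\in\A.$$
As $x_0\notin\A$, we get $p=3$. Theorem \ref{thm:cyc} now gives $N\in\{1,3\}$. This leaves the three stated pairs together with $(3,1)$ and $(6,1)$.

For the last two pairs, $|t(\omega)|^2=3x_0^2\in\A$, so $\gm(3x_0)\ge\sqrt3$. Since $|3x_0|=|1-e^{3\ii\theta}|/|1-e^{\ii\theta}|$, we have $\gm(3x_0)=\nu(q')/\nu(q)$, where $q'$ is the order of $e^{3\ii\theta}$. Hence $q'\in\{2,3\}$ and $q\in\{2,6,9\}$. The values $q=2,9$ give $\gm(3x_0)<\sqrt3$, and $q=6$ gives $3x_0^2=4/3\notin\A$. So these two pairs are excluded.

Conversely, for $(2,1)$ the blocks are $\pm C$. For $(3,0)$ the blocks $U(\omega^{\pm1})$ have trace $0$ and determinant $1$, so they have order $3$. For $(6,3)$ the negatives of the blocks for $(3,0)$ are added. \epf

\subsection{$C\in\mathcal Z_R$}

Put ${\bf k}=\frac2{\sqrt7}\left(\sin\frac{2\pi}7,\sin\frac{4\pi}7,\sin\frac{8\pi}7\right)$. The entries of ${\bf k}$ have sum $1$, and so do their squares. In the table below, $\beta$ denotes a rational angle and $q$ is the order of $e^{\ii\beta}$.

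\begin{theorem}\label{thm:Z}
Let $C=Z_\theta$ not be a permutation matrix. Then $U_{(n,a)}$ is periodic exactly in the following cases.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
$(n,a)$&condition on the coin&period\\ \hline
$(2,0)$&$x_1=\cos\beta$&$\lcm(2,q)$\\
$(2,1)$&none&$2$\\
$(3,0),(6,3)$&$\theta=\beta+2\pi/3$&$2q$\\
$(3,1),(6,1)$&$x_0=\frac2{\sqrt3}\sin\beta$&$\lcm(6,q)$\\
$(4,1)$&$x_0=\sin\beta$&$\lcm(4,q)$\\
$(8,1)$&$x_0=1/\sqrt2$&$24$\\
$(5,1),(10,1)$&$x_0=\sqrt{(5\pm\sqrt5)/10}$&$60$\\
$(7,2)$&$(x_0,x_1,x_2)$ is a cyclic shift of ${\bf k}$&$84$\\
$(14,5)$&$(x_2,x_1,x_0)$ is a cyclic shift of ${\bf k}$&$84$\\ \hline
\end{tabular}
\end{center}
\end{theorem}
\pf Here $(c_1,c_2,c_3)=(x_0,x_2,x_1)$ and $\delta=-1$. Two of the $s_j$ are congruent modulo $n$ exactly when $a=1$ or $(n,a)=(2,0)$.

\emph{Two equal steps.} The fixed plane of $C$ meets every coordinate plane in at least a line. So for $(2,0)$, the block $U(-1)$ has the eigenvalue $-1$. Its other two eigenvalues have sum $2x_1$ and product $1$, which gives the first row.

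Similarly, for $a=1$ and $z=e^{\ii\psi}$, the block $U(z)$ has the eigenvalue $z^{-1}$. The other two have sum $2\ii x_0\sin\psi$ and product $-1$. They are therefore $e^{\ii\alpha}$ and $-e^{-\ii\alpha}$, where $\sin\alpha=x_0\sin\psi$. Up to sign, the values of $\sin\psi$ are the numbers $\sin(\pi l/N)$. For $N=1,2,3$ this gives the rows $(2,1)$, $(4,1)$ and $(3,1),(6,1)$. For $N\geq4$, Proposition \ref{prop:arcsin} with $r=|x_0|$, together with $x_0\ge-1/3$, leaves only the stated values of $x_0$. For these values, the nonzero $|\alpha|\leq\pi/2$ are $\{\frac\pi6,\frac\pi4\}$ when $N=4$, and $\{\frac\pi6,\frac{3\pi}{10}\}$ or $\{\frac\pi6,\frac\pi{10}\}$ when $N=5$. The periods are $24$ and $60$.

\emph{Distinct steps, $N=3$.} The pairs are $(3,0)$ and $(6,3)$. We have $t(\omega)=e^{-\ii(\theta-2\pi/3)}$. By (\ref{eq:char}), the eigenvalues of $U(\omega)$ are $t(\omega)$ and the two square roots of $\overline{t(\omega)}$. The block $U(\bar\omega)$ is the complex conjugate of $U(\omega)$. This gives the third row.

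\emph{Distinct steps, $N\ge4$.} Let the walk be periodic. Then $c_j=\frac1n\sum_zz^{-s_j}t(z)$ is cyclotomic for each $j$. So $C$ has nonzero cyclotomic entries, and $N\le7$ by Theorem \ref{thm:cyc}.

We claim that $t$ has a zero in $\mu_n$. Parseval's identity gives $\sum_z|t(z)|^2=n\sum c_j^2=n$, and the same holds for every conjugate of the numbers $t(z)$. If no $t(z)$ vanishes, the squared moduli of all these conjugates have arithmetic mean $1$ and geometric mean at least $1$. Hence $|t(z)|=1$ for all $z$, that is,
$$\sum_{i\ne j}c_ic_jz^{s_i-s_j}=0\qquad(z\in\mu_n).$$
No $c_ic_j$ is zero. So each of $s_1-s_2$, $s_2-s_3$, $s_3-s_1$ is congruent, up to sign, to another of them. These three residues are nonzero and have sum zero, so no two are opposite. Hence they are equal and $N=3$. This contradiction proves the claim.

Suppose that $s_i+s_j\equiv2s_k\pmod n$ for some ordering. Then $z^{-s_k}t(z)=c_k+c_i\xi+c_j\xi^{-1}$, where $\xi$ runs over $\mu_N$. At a zero of $t$, either $c_i=c_j$ or $\xi=-1$. If $c_i=c_j$, then $c_i=2/3$ and $c_k=-1/3$, so $\xi+\xi^{-1}=1/2\notin\A$, which is impossible. If $\xi=-1$, then $N\in\{4,6\}$, $c_k=c_i+c_j=1/2$ and $(c_i-c_j)^2=5/4$. For both values of $N$ we then find $|t|^2=3/2\notin\A$ at $\xi=\zeta_N$, which is also impossible.

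This excludes $a=0$, $a=n/2$ and $a\equiv\pm3\pmod n$. The remaining pairs with distinct steps and $4\le N\le7$ are $(6,2)$, $(12,5)$, $(7,2)$ and $(14,5)$.

For $(6,2)$ and $(12,5)$, order the indices so that $(n_i,n_j,n_k)=(2,3,6)$. Then $\Delta_k$ is a root of unity, and (\ref{eq:den}) gives $2c_j\in\A$ and $3c_i\in\A$. Each of $c_1,c_2,c_3$ is a root of $x^3-x^2-P$, where $P=c_1c_2c_3$. Hence $8P\in\A$ and $27P\in\A$. So $P\in\A$ and $c_j\in\A$, a contradiction.

For $(7,2)$ we have $z^3t(z)=c_1z^4+c_2z^2+c_3z$. Let $\zeta=e^{\ii\psi}\ne1$ be a zero of $t$. As $\bar\zeta$ is also a zero, we may take $\psi\in\{\frac{2\pi}7,\frac{4\pi}7,\frac{8\pi}7\}$. The real vector $(c_1,c_2,c_3)$ is orthogonal to the real and imaginary parts of $(\zeta^4,\zeta^2,\zeta)$, and its entries have sum $1$. Taking the cross product gives
$$(c_1,c_2,c_3)=\tfrac2{\sqrt7}(\sin\psi,\sin4\psi,\sin2\psi),$$
which is the stated condition.

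Conversely, take this coin and put $g=\ii\sqrt7=\zeta+\zeta^2+\zeta^4-\zeta^3-\zeta^5-\zeta^6$. The matrix $V_m=\zeta^{3m}U(\zeta^m)$ has determinant $-1$, and
$$g\tr V_m=\zeta^{4m+1}-\zeta^{4m-1}+\zeta^{2m+4}-\zeta^{2m-4}+\zeta^{m+2}-\zeta^{m-2}.$$
For $m=0,1,2,3$ the traces are $1$, $0$, $(1+g)/2=-\zeta^3-\zeta^5-\zeta^6$ and $-1$. By (\ref{eq:char}) the spectra are
$$\{1,1,-1\},\qquad\{-1,-\omega,-\omega^2\},\qquad\{-\zeta^3,-\zeta^5,-\zeta^6\},\qquad\{-1,\ii,-\ii\}.$$
The matrix $V_{7-m}$ is the complex conjugate of $V_m$. So the order of every block divides $84$. The blocks $U(\zeta)$ and $U(\zeta^3)$ have orders $42$ and $28$, so the period is $84$.

Finally, for $(14,5)$ the blocks are $\pm\diag(z^{-1},z,z^{-2})C$ with $z\in\mu_7$. Exchanging the first two coin states turns them into $\pm$ the blocks for $(7,2)$, with a coin in $\mathcal Z_R$ in which $c_1$ and $c_2$ are exchanged. This gives the last row. \epf

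Up to sign and the order of the coordinates, the coins in the last two rows are the involution that Klein \cite{Klein} used to generate his simple group of order $168$. For $a=1$ the walk contains a two state walk, and the corresponding values of $x_0^2$ agree with the examples in \cite{Dukes}. The theorem shows that there are no others.

\bigskip
\noindent{\bf Conclusion.} We have found the period of the lively quantum walk for every cycle, every liveliness and every real orthogonal coin that is a linear sum of permutation matrices. For general unitary coins we have characterized periodicity on all cycles of length at least $683$. For coins with nonzero cyclotomic entries we have found the exact set of possible lengths.

We do not claim that the threshold in Theorem \ref{thm:all} is optimal. For a unitary coin with no zero entry and some non-cyclotomic entry, our results leave the range $8\le N\le341$ undecided. It would be interesting to know whether $N\le7$ holds for these coins as well.

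\end{document}
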